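\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\range}{\operatorname{range}}

\title{An $O(n^{5/3+\eps})$ Amortized Upper Bound for Every Orthogonal Transformation in the Well Conditioned Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every $n\times n$ orthogonal matrix needs $\Omega(n^2)$ plane rotations. Ailon (2013, 2014) introduced an entropy potential for circuits made of such rotations, and used it to show that the Fourier transform cannot be sped up without making the computation ill conditioned. He pointed out that this potential falls far short of $n^2$, and asked what it can say about other linear algebraic operations.

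Fast matrix multiplication brings the cost per vector below $n^2$ when one matrix is applied to many vectors. The known algorithms use large intermediate values that later cancel, so it is natural to expect that this speedup also needs ill conditioning.

We show that it does not. Every $n\times n$ orthogonal matrix can be applied to $n$ vectors, exactly and in place, by $O(n^{2.95})$ plane rotations and sign changes. For a sufficiently large polynomial number of vectors, the cost per vector drops to $O(n^{5/3+\eps})$. If condition number $R\le n$ is allowed, it drops to $O(n^{5/3+\eps}/R^{2/3})$. Consequently, no potential function that adds up over independent copies, as entropy does, can prove a lower bound above $n^{5/3+o(1)}$ for any matrix. In the other direction we prove a bound of $\Omega(n^{3/2}/R)$ per vector for circuits whose angles depend smoothly, with bounded average sensitivity, on the matrix.

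The main technique is to apply fast multiplication only to blocks of tiny norm. Its intermediate values then fit inside a rotation, and its garbage can be removed exactly.
\end{abstract}

\section{Introduction}
A plane rotation, or Givens rotation, is an orthogonal transformation acting on two coordinates. Up to signs, any $n\times n$ orthogonal matrix $U$ is a product of $n(n-1)/2$ of them. By a dimension count, almost every $U$ needs that many. An algorithm made of rotations is perfectly conditioned, in that the map from the input to the state at any time is an isometry.

Ailon \cite{Ailon13} proved that the normalized Fourier transform needs $\Omega(n\log n)$ rotations. In \cite{Ailon14} he also allowed multiplication by constants, and proved a bound of $\Omega(R^{-1}n\log n)$ when all intermediate maps have condition number at most $R$. Both proofs follow a matrix entropy $\Phi$, which changes slowly under a gate. Further tradeoffs between speed and accuracy appear in \cite{Ailon15, AilonYehuda, Ailon26}. The restriction on conditioning has since turned out to be essential. Without it the Fourier transform can be computed in $o(n\log n)$ operations \cite{OpenAI26}, and in fact in $O(n\sqrt{\log n})$; see \cite{Ye26} for this bound and its history. For the Fourier transform, therefore, rotations cannot reproduce the savings available to general linear algorithms.

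The last of the questions closing \cite{Ailon14} concerns general matrices. The entropy of an orthogonal matrix is at most $n\log n$, while its complexity is typically $n^2$, and Ailon asks for which other operations the method is useful. Behind this gap is a basic question about the model. Entropy is additive over independent copies, so each of its bounds also holds \emph{per vector} when $U$ is applied to $K$ vectors, that is, for the matrix $U\otimes\Id_K$. Does the bound $n^2$ hold per vector as well? Equivalently, is fast matrix multiplication impossible with rotations?

Without a restriction on conditioning, the cost per vector is $O(n^{1.81})$ for $K=n$ by Strassen's algorithm \cite{Strassen}, and $n(\log n)^{O(1)}$ for very large $K$ \cite[Lemma 15.2(a)]{Ye26}. These algorithms depend on cancellation. Miller \cite{Miller} showed that a strong componentwise form of stability forces cubic time, and the normwise error bounds for fast algorithms contain polynomial growth factors \cite{BiniLotti, DDHK}. To our knowledge, no bound of the form $Kn^{2-c}$ was known for circuits of rotations, for any $K$ and any $c>0$.

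In this work we show that the savings of fast matrix multiplication survive, in part, with condition number $1$. For every orthogonal $U$, the matrix $U\otimes\Id_n$ has a perfectly conditioned circuit of size $O(n^{2.95})$. For polynomially large $K$ and $1\le R\le n$, the matrix $U\otimes \Id_K$ has an $R$-well conditioned circuit of size
$$O\big(K\,n^{5/3+\eps}/R^{2/3}\big)\ .$$
The circuits are exact and use no extra memory. These results are presented in Section~\ref{sec:main}. Section~\ref{sec:lower} gives a polynomial lower bound for circuits that vary smoothly with $U$.

\subsection{A Note on Quantum Computation}
A circuit of rotations describes a lossless optical network, with one beam splitter per gate \cite{Reck}. Our result thus says that $K$ identical $n$-mode interferometers can be built jointly from $O(Kn^{5/3+\eps})$ beam splitters. Complex unitary matrices reduce to real orthogonal ones by doubling the dimension, and we work over $\R$ throughout.

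Mass production theorems are known for Boolean circuits \cite{Uhlig} and for quantum circuits \cite{Kretschmer}. The latter concern tensor powers of a unitary, whereas we are concerned with direct sums. Algorithms for unitary synthesis, such as \cite{Rosenthal}, do not apply either. Each clean ancilla qubit doubles the number of coordinates, and our model charges for every pair of coordinates that is rotated.

\subsection{Our Main Technique: Fast Multiplication of Faint Blocks}
Following Cohn and Umans \cite{CohnUmans, CKSU}, we embed $A\otimes \Id_k$, where $A$ is a $\sigma\times\sigma$ matrix, in a convolution on a group of size not much larger than $\sigma k$. The convolution is diagonalized by the Walsh--Hadamard transform, which is a product of few rotations. The difficulty is that its eigenvalues are much larger than $\|A\|$. After a random choice of signs they are at most about $\sqrt\sigma\,\|A\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. So the convolution is a contraction, and fits inside an orthogonal circuit, only if $\|A\|_F$ is below about $1/\sqrt\sigma$.

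The blocks of a large orthogonal matrix are faint enough. A group of $\sigma$ columns of $U$ has squared Frobenius norm $\sigma$, and this is shared among $n/\sigma$ blocks. A typical block therefore has squared norm $\sigma^2/n$, which equals $1/\sigma$ for $\sigma=n^{1/3}$. Each block then costs about $\sigma$ gates per vector instead of $\sigma^2$, for a total of $n^2/\sigma=n^{5/3}$.

Two further steps make this an exact circuit. First, a contraction cannot copy its input, so the blocks must draw on the same input one after another. Each of them disturbs the input, but in a known way, which we compensate for in the later blocks. Second, the resulting map is a scalar multiple of an isometry, accompanied by garbage. Such a map generates an exact rotation in a constant number of calls, with no garbage left.

\subsection{Contribution and Limitations}
The main contribution is that the direct sum property fails by a polynomial factor in the perfectly conditioned model. This separates matrix multiplication from the Fourier transform, for which any unbounded speedup needs unbounded condition number. It also shows that the gap noted in \cite{Ailon14} cannot be closed by a better additive potential (Corollary~\ref{cor:potential}).

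Several ingredients come from elsewhere. The embedding in Lemma~\ref{lem:packing} is an instance of the simultaneous triple product property of \cite{CKSU}. Representing a contraction as a block of an orthogonal circuit is known as block encoding \cite{GSLW}, and Lemma~\ref{lem:amplify} is a form of exact, oblivious amplitude amplification \cite{BHMT, BCCKS}. Building $U\oplus U^T$ column by column is an idea of Kliuchnikov \cite{Kliuchnikov}. The passage from small angles to ill conditioned circuits is in the spirit of \cite{AilonYehuda}. What is new is the use of faint blocks to absorb the growth of a fast algorithm.

We do not determine the optimal exponent, and our lower bound covers only smooth families. As usual in this model, the matrix $U$ is fixed and the work of finding the angles is not counted. We prove nothing new about the complexity of the Fourier transform itself.

\section{The Well Conditioned Model of Computation}\label{sec:model}
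We use the model of \cite{Ailon14}. A circuit acts on a fixed set of real coordinates by a sequence of gates. A gate either rotates two coordinates or multiplies one coordinate by a nonzero constant. Let $M_i$ be the product of the first $i$ gates. Norms without a subscript are Euclidean or spectral, and logarithms are to base $2$.

\begin{defn}
A circuit is \emph{$R$-uniformly well conditioned} if $\|M_i\|\cdot\|M_i^{-1}\|\le R$ for all $i$. It is \emph{orthogonal} if all of its constants are $-1$.
\end{defn}

Orthogonal circuits have $R=1$. Any $2\times2$ orthogonal matrix, in particular a swap, takes at most two gates. We write $U\otimes\Id_K$ for $K$ copies of $U$ acting on disjoint groups of coordinates. It will be convenient to measure contractions as well.

\begin{defn}
The \emph{block cost} $w(A)$ of a real matrix $A$ is the least value of the number of coordinates plus the number of gates, over orthogonal circuits whose matrix has $A$ as a submatrix. The columns and the rows of $A$ may be any two ordered lists of distinct coordinates, called the inputs and the outputs.
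\end{defn}

In other words, the other coordinates start at zero and are discarded at the end. Block cost is only a tool: our final circuits assume nothing about the initial content of any coordinate. We will use the following rules.

\begin{enumerate}
\item[(W1)] Passing to a submatrix does not increase $w$, and $w(A_1\oplus A_2)\le w(A_1)+w(A_2)$. Suppose that some of the outputs of $A_1$ are fed to the inputs of $A_2$, and the rest are kept as outputs. The resulting map also has block cost at most $w(A_1)+w(A_2)$. To see this, run the two circuits in sequence, identifying only the connected coordinates.
\item[(W2)] A diagonal matrix of order $N$ with entries in $[-1,1]$ has block cost at most $3N$, by rotating each coordinate against a fresh one. The row vector $r^{-1/2}(1,\dots,1)$ of length $r$ has block cost at most $2r$. The normalized Walsh--Hadamard matrix of order $N$ has block cost $O(N\log N)$.
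\item[(W3)] The map $x\mapsto\big((\Id-A^TA)x,\ Ax\big)$ has block cost $O(w(A))$. Indeed, let $W$ be a circuit for $A$. Apply $W$, swap its outputs with fresh coordinates, and apply $W^T$. The fresh coordinates now hold $Ax$. The swap subtracted $Ax$ from the outputs of $W$, so the input coordinates hold $x-A^TAx$.
\end{enumerate}

Finally, let $T:\R^u\to\R^v$ be an isometry, so that $T^TT=\Id$. We denote by $\Rot_\phi(T)$ the orthogonal map of $\R^u\oplus\R^v$ given by
$$ (x,\ Tx'+z)\ \mapsto\ \big(x\cos\phi-x'\sin\phi,\ \ T(x\sin\phi+x'\cos\phi)+z\big)\ ,\qquad z\perp\range T\ . $$

\section{The Main Result}\label{sec:main}
\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that the following holds for all $n\ge2$, $K\ge n^C$ and $1\le R\le n$. For every $n\times n$ orthogonal matrix $U$, the matrix $U\otimes\Id_K$ is computed by an $R$-uniformly well conditioned circuit on $nK$ coordinates with at most
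$$ C\,K\,n^{5/3+\eps}/R^{2/3} $$
gates. For $R=1$ the circuit is orthogonal.
\end{thm}

\begin{thm}\label{thm:square}
For every $n\times n$ orthogonal matrix $U$, the matrix $U\otimes\Id_n$ is computed by an orthogonal circuit on $n^2$ coordinates with $O(n^{2.95})$ gates.
\end{thm}

The two theorems come from one construction, whose combinatorial input is the following.

\begin{defn}
A \emph{$(\sigma,\mu,k,N)$-packing} consists of a group $G=\FF_2^d$ of order $N\ge 4$ and elements $x(b,c,i)$, $y(b,c,j)$, $z(b,i,j)$ of $G$, indexed by $b\in[\mu]$, $c\in[k/\mu]$ and $i,j\in[\sigma]$, such that
\begin{equation}\label{eq:packing}
x(b,c,i)+y(b',c',j)=z(b'',i',j')\iff b=b'=b'',\ \ c=c',\ \ i=i',\ \ j=j'\ .
\end{equation}
\end{defn}

It follows from (\ref{eq:packing}) that each of $x,y,z$ is injective. In particular $\sigma k\le N$.

\begin{lem}\label{lem:packing}
Let $q\ge2$ be a power of two and let $m,t\ge1$ be integers. There is a packing with
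$$ \sigma=(q-1)^t\ ,\qquad \mu=m^t\ ,\qquad k=m^t(q-1)^{(2m-2)t}\ ,\qquad N=q^{2mt}\ . $$
\end{lem}
\begin{proof}
Cartesian products of packings are packings, and the four parameters multiply. So assume $t=1$. Let $G=(\FF_q^2)^m$ under addition, and view its elements as lists of $m$ pairs. Let $i,j$ range over the nonzero elements of $\FF_q$, and let $c$ range over lists of $m-1$ pairs with all entries nonzero. Obtain $x(b,c,i)$ by inserting the pair $(i,0)$ into $c$ at position $b$, and $y(b,c,j)$ by inserting $(0,j)$ at position $b$. Let $z(b,i,j)$ have the pair $(i,j)$ at position $b$ and zeros elsewhere.

The implication from right to left in (\ref{eq:packing}) is clear. Conversely, the second entry at position $b$ is zero in $x(b,c,i)$ and nonzero in $y(b',c',j)$. Their sum is thus nonzero at position $b$, which forces $b''=b$. Looking at first entries gives $b''=b'$ in the same way. Comparing the remaining entries gives $c=c'$, $i=i'$ and $j=j'$.
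\end{proof}

We need two more lemmas. The first contains the speedup, and its proof is deferred to Section~\ref{sec:proofmainlem}. The second is proved in Appendix~\ref{app:amplify}. Their implied constants are absolute.

\begin{lem}\label{lem:main}
Given a $(\sigma,\mu,k,N)$-packing, $n\ge\sigma$ and $0<\beta\le1/2$, put
\begin{equation}\label{eq:s}
s=\Big(\frac n\sigma+\beta^2\sigma\mu\log^2N\Big)\,N\log N\ .
\end{equation}
Then every isometry $T:\R^{u}\to\R^n$ with $u\le\sigma$ satisfies $w(\beta T\otimes\Id_k)=O(s)$.
\end{lem}

\begin{lem}\label{lem:amplify}
Let $T$ be an isometry, $0<\beta<1$ and $|\sin(\phi/2)|\le2\beta$. Then $\Rot_\phi(T)\oplus\Id$ is computed by an orthogonal circuit with $O(w(\beta T))$ gates, where the identity acts on at most $w(\beta T)$ additional coordinates.
\end{lem}

The additional coordinates are returned unchanged whatever they contain. They can therefore be borrowed from other input vectors.

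\begin{prop}\label{prop:batch}
Given a $(\sigma,\mu,k,N)$-packing, $n\ge\sigma$ and $\lambda\ge1$, let $\beta=1/(2\lambda)$ and let $s$ be as in (\ref{eq:s}). For every $n\times n$ orthogonal $U$, there is a circuit with $O(ns/\sigma)$ gates on $2nk+O(s)$ coordinates that computes $(U\otimes\Id_k)\oplus\Id$. It is $64\lambda$-uniformly well conditioned, and it is orthogonal if $\lambda=1$.
\end{prop}
\begin{proof}
We use two registers of $nk$ coordinates each, and $O(s)$ borrowed coordinates. To lighten notation we omit the factor $\Id_k$. Note that $nk\le ns/\sigma$, so operations costing $O(1)$ per register coordinate are within the budget.

\medskip\noindent\emph{A small rotation.} Let $V$ be any $n\times n$ orthogonal matrix, and define $\phi\in(0,\pi/6]$ by $\sin\phi=1/(\lambda+\lambda^{-1})$. Then $\sin(\phi/2)\le 1/\lambda=2\beta$. Split the columns of $V$ into $\lceil n/\sigma\rceil$ groups $J$ of size at most $\sigma$. Each group is an isometry $V_J$. By Lemmas~\ref{lem:main} and~\ref{lem:amplify}, we can apply $\Rot_\phi(V_J)$ with $O(s)$ gates, between the part $J$ of the first register and the whole second register. The ranges of the $V_J$ are mutually orthogonal, so the product of these maps is $\Rot_\phi(V)$. This gives an orthogonal circuit for $\Rot_\phi(V)$ with $O(ns/\sigma)$ gates.

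\medskip\noindent\emph{A quarter turn.} Identify the second register with the first through $V$. Then $\Rot_\phi(V)$, and multiplication of the second register by a scalar, become $2\times2$ matrices tensored with the identity. Put $c=\cos\phi$, $a=\lambda\sin\phi$ and $b=\lambda^{-1}\sin\phi$, so that $a+b=1$ and $c^2=1-ab$. Conjugating $\Rot_\phi(V)$ by $\diag(1,\lambda)$ and by its inverse gives
$$ X_1=\begin{pmatrix}c&-b\\ a&c\end{pmatrix}\ ,\qquad X_2=\begin{pmatrix}c&-a\\ b&c\end{pmatrix}\ . $$
Since $c^2-a^2=b$ and $c^2-b^2=a$,
$$ X_2X_1=\begin{pmatrix}b&-c\\ c&a\end{pmatrix}\ ,\qquad X_2X_1X_2=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}\ . $$
So three conjugated copies of the small rotation compute $\Rot_{\pi/2}(V)$.

Each $X_i$ has determinant $1$ and entries of modulus at most $1$. Hence $X_i\oplus\Id$ has condition number at most $4$. Every intermediate map of the circuit is the product of at most three completed factors $X_i\oplus\Id$, an orthogonal matrix, and one diagonal matrix with condition number at most $\lambda$. Its condition number is thus at most $64\lambda$. For $\lambda=1$ no scaling gates are needed.

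\medskip\noindent\emph{The matrix $U$.} By the real Schur decomposition, $U=V^TDV$, where $V$ is orthogonal and $D$ is block diagonal with orthogonal blocks of order at most $2$. Apply $\Rot_{\pi/2}(V)$, then $D$ on the second register, and then $\Rot_{\pi/2}(-V)$. The two registers evolve as
$$ (v,v')\ \mapsto\ (-V^Tv',\ Vv)\ \mapsto\ (-V^Tv',\ DVv)\ \mapsto\ (V^TDVv,\ v')\ . $$
The result is $U\oplus\Id$. Each of the three stages is an orthogonal map, so the bound on the condition number holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a power of two $q\ge4$ such that $m=q-1$ satisfies $2/\ln m\le\eps/2$. Implied constants may depend on $\eps$. For bounded $n$ the standard circuit suffices, so assume that $n\ge m^3$ is large. Put $\lambda=\max\{1,R/64\}$. Use the packing of Lemma~\ref{lem:packing}, for which $\sigma=\mu=m^t$, with the largest $t$ satisfying $\sigma^3\le n\lambda^2$. Then $t\ge1$, $\sigma\le n$, and
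$$ \frac n\sigma\le m\Big(\frac n\lambda\Big)^{2/3}\ ,\qquad \beta^2\sigma\mu\le\frac{\sigma^2}{\lambda^2}\le\Big(\frac n\lambda\Big)^{2/3}\ ,\qquad \frac N{\sigma k}=\Big(1+\frac1m\Big)^{2mt}\le e^{2t}\le n^{\eps/2}\ . $$
Also $N\le n^{4m}$. Proposition~\ref{prop:batch} therefore applies $U$ to $k$ vectors with
$$ O\Big(\frac n\sigma\Big(\frac n\lambda\Big)^{2/3}N\log^3n\Big)=O\big(k\,n^{5/3+\eps}/R^{2/3}\big) $$
gates. The circuit is $R$-uniformly well conditioned and occupies $n^{O(1)}$ coordinates. Take $C$ large enough that these coordinates are available among the $nK$, and that $K\ge kn^2$. Process the vectors in batches of $k$, one batch after another, borrowing coordinates from outside the current batch. The map computed after each batch is orthogonal, so condition numbers do not accumulate. Fewer than $k$ vectors remain, and the standard circuit handles them with $O(kn^2)=O(K)$ gates.
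\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take $\lambda=1$, and use Lemma~\ref{lem:packing} with $q=32$ and $m=2$. Thus
$$ \sigma=31^t\ ,\qquad\mu=2^t\ ,\qquad k=(2\cdot31^2)^t\ ,\qquad N=2^{20t}\ . $$
Let $t$ be the largest integer with $tN/\sigma\le c_0n$, for a small constant $c_0>0$, and assume $n$ is large. Since $2^{20}/31^2>62$, we have $\sigma\mu\log^2N=o(n/\sigma)$. Hence $s=O(tnN/\sigma)=O(c_0n^2)$. Also $k\le n^{3/4}$. For small enough $c_0$, the circuit of Proposition~\ref{prop:batch} fits in the $n^2$ coordinates. We process batches as before. The leftover vectors cost $O(kn^2)=O(n^{2.75})$ gates, and the full batches cost
$$ \frac nk\cdot O\Big(\frac{ns}\sigma\Big)=O\Big(n^3\,t\,\frac N{\sigma^2k}\Big)=O\Big(n^3\,t\,\Big(\frac{2^{20}}{2\cdot31^4}\Big)^{t}\Big)\ . $$
By the choice of $t$, we have $n=O\big(t\,(2^{20}/31)^t\big)$. Finally,
$$ \frac{\ln(2\cdot31^4/2^{20})}{\ln(2^{20}/31)}>\frac{0.566}{10.43}>0.054\ , $$
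so the total is $n^{2.946}(\log n)^{O(1)}=O(n^{2.95})$.
\end{proof}

\begin{cor}\label{cor:potential}
Fix $R\geq 1$. Let $\Psi$ be a real function on nonsingular matrices of all orders. Suppose that $\Psi(\Id)=0$, that $\Psi$ changes by at most $1$ at each gate of an $R$-uniformly well conditioned circuit, and that $\Psi(U\otimes\Id_K)\ge K\Psi(U)$ for all orthogonal $U$ and all $K$. Then every orthogonal $U$ of order $n\ge R$ satisfies $\Psi(U)\le C n^{5/3+\eps}/R^{2/3}$, where $C$ depends only on $\eps>0$.
\end{cor}
\begin{proof}
$K\Psi(U)\le\Psi(U\otimes\Id_K)$, and the right side is at most the number of gates in Theorem~\ref{thm:main}.
\end{proof}

The quasi-entropy of \cite{Ailon14}, divided by a suitable multiple of $R$, is such a function.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proofmainlem}
Put $\Lambda=4\sqrt\mu\,\log N$. We first treat a single faint block.

\begin{lem}\label{lem:faint}
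If $A$ has at most $\sigma$ rows and at most $\sigma$ columns, and $\|A\|_F\le1/\Lambda$, then $w(A\otimes\Id_k)=O(N\log N)$.
\end{lem}
\begin{proof}
By padding with zeros, assume that $A$ is $\sigma\times\sigma$. Choose independent uniform signs $\eta_{b,i}$ and $\zeta_{b,j}$. Define $f:G\to\R$ by
$$ f(z(b,i,j))=\zeta_{b,j}\,A(j,i)\,\eta_{b,i}\ , $$
and $f=0$ elsewhere. Let $C_f$ be the convolution matrix, $C_f(g,g')=f(g+g')$. By (\ref{eq:packing}), its entry in row $y(b',c',j)$ and column $x(b,c,i)$ is $\zeta_{b,j}A(j,i)\eta_{b,i}$ if $(b,c)=(b',c')$, and zero otherwise. So after changing the signs of some rows and columns, $C_f$ has $A\otimes\Id_k$ as a submatrix.

We have $C_f=H\diag(\hat f)H$, where $H$ is the normalized Walsh--Hadamard matrix and
$$ \hat f(\xi)=\sum_{b,i,j}(-1)^{\langle\xi,\,z(b,i,j)\rangle}\,\zeta_{b,j}\,A(j,i)\,\eta_{b,i}\ . $$
For fixed $\xi$, this is a multilinear polynomial of degree $2$ in the signs, with $\E\hat f(\xi)^2=\mu\|A\|_F^2$. Bonami's inequality \cite[Theorem 9.21]{ODonnell} states that any such polynomial $P$ satisfies $(\E|P|^p)^{1/p}\le(p-1)(\E P^2)^{1/2}$ for $p\ge2$. With $p=\log N$ we get
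$$ \E\max_\xi|\hat f(\xi)|^p\le N\big(p\sqrt\mu\,\|A\|_F\big)^p\le N\,4^{-p}=2^{-p}\ . $$
Fix signs for which $\max_\xi|\hat f(\xi)|\le1/2$. The lemma now follows from (W1) and (W2).
\end{proof}

We turn to the isometry $T:\R^u\to\R^n$. Split its rows into $\lceil n/\sigma\rceil$ blocks $T_\kappa$, each having at most $\sigma$ rows. Some blocks may be too heavy for Lemma~\ref{lem:faint}, so we subdivide them. Let
$$ r_\kappa=1+\big\lfloor2\beta^2\Lambda^2\|T_\kappa\|_F^2\big\rfloor\ . $$
Form a list $Y_1,\dots,Y_L$ in which, for each $\kappa$, the matrix $\beta T_\kappa/\sqrt{r_\kappa}$ appears $r_\kappa$ times. Since $T^TT=\Id$ and $\|T\|_F^2\le\sigma$,
\begin{equation}\label{eq:list}
\sum_{\ell=1}^LY_\ell^TY_\ell=\beta^2\Id\ ,\qquad\|Y_\ell\|_F^2\le\frac1{2\Lambda^2}\ ,\qquad L\le\Big\lceil\frac n\sigma\Big\rceil+2\beta^2\Lambda^2\sigma\ .
\end{equation}
We produce the vectors $Y_\ell x$ one at a time using (W3), compensating at each step for the earlier ones. Define $P_0=\Id_u$ and
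\begin{equation}\label{eq:recursion}
A_\ell=Y_\ell P_{\ell-1}^{-1}\ ,\qquad P_\ell=(\Id-A_\ell^TA_\ell)P_{\ell-1}\ .
\end{equation}
We check by induction that the inverses exist and are bounded. If $P_0,\dots,P_{\ell-1}$ are invertible, then for every $x$,
$$ \|P_\ell x\|^2\ \ge\ \|P_{\ell-1}x\|^2-2\|A_\ell P_{\ell-1}x\|^2\ =\ \|P_{\ell-1}x\|^2-2\|Y_\ell x\|^2\ . $$
Summing these inequalities and using (\ref{eq:list}) gives $\|P_\ell x\|^2\ge(1-2\beta^2)\|x\|^2\ge\|x\|^2/2$. So $P_\ell$ is invertible and $\|P_\ell^{-1}\|\le\sqrt2$. It follows that
$$ \|A_\ell\|_F\le\sqrt2\,\|Y_\ell\|_F\le1/\Lambda $$
for every $\ell$.

By Lemma~\ref{lem:faint} and (W3), applying the map $v\mapsto\big((\Id-A_\ell^TA_\ell)v,\ A_\ell v\big)$ to $k$ vectors has block cost $O(N\log N)$. Chain these $L$ maps, feeding the first part of each output to the next map. On input $x$, the $\ell$'th map receives $P_{\ell-1}x$ and emits $A_\ell P_{\ell-1}x=Y_\ell x$. Discard the final vector $P_Lx$.

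For each $\kappa$ we now hold $r_\kappa$ copies of $\beta T_\kappa x/\sqrt{r_\kappa}$. Combine them coordinatewise with the row vector $r_\kappa^{-1/2}(1,\dots,1)$ to obtain $\beta T_\kappa x$. By (W2), doing so for all blocks and all $k$ vectors has block cost at most $2L\sigma k\le2LN$. By (W1) and (\ref{eq:list}),
$$ w(\beta T\otimes\Id_k)=O(LN\log N)=O(s)\ , $$
as required. \qed

\section{A Lower Bound for Smooth Families}\label{sec:lower}
We now ask how far the exponent could fall if the circuit is to vary moderately with $U$. Consider a circuit whose gate types and positions are fixed. Each gate $e$ has a parameter $\theta_e$, which is its angle or the logarithm of the modulus of its constant. We call the circuit a \emph{smooth family for $K$ copies} if the $\theta_e$ are differentiable functions of $U$ near some $U_0$ in the orthogonal group, and if the matrix $M(U)$ that it computes is orthogonal and contains $U\otimes\Id_K$ as a submatrix in a fixed position.

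Let $B$ be a random skew-symmetric matrix whose entries above the diagonal are independent Gaussians of variance $1/n$. Its norm is typically of order $1$. A dot will denote the derivative at $\tau=0$ along the curve $U_0e^{\tau B}$. The \emph{total sensitivity} of the family is $\sum_e\E\,\dot\theta_e^2$.

\begin{thm}\label{thm:lower}
Suppose that a smooth family for $K$ copies is $R$-uniformly well conditioned at $U_0$, and that its number of gates and its total sensitivity are both at most $S$. Then
$$ S\ \ge\ \frac{K(n-1)\sqrt n}{\sqrt8\,R}\ . $$
\end{thm}
\begin{proof}
The derivative of gate $e$ is $\dot\theta_eE_e$ times the gate, where $E_e$ has nuclear norm at most $2$. Hence
$$ \dot M=\sum_e\dot\theta_e\,M M_e^{-1}E_eM_e\ , $$
with all matrices evaluated at $U_0$. Restricting to the prescribed submatrix gives $(U_0B)\otimes\Id_K=\sum_e\dot\theta_eZ_e$. Here $Z_e$ does not depend on $B$, and has nuclear norm at most $2R$.

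Let $Z_e'$ be $U_0^T$ times the sum of the $K$ diagonal blocks of $Z_e$. These operations do not increase the nuclear norm, so $\|Z_e'\|_F\le2R$. Taking the inner product of the last identity with $(U_0B)\otimes\Id_K$ gives
$$ K\|B\|_F^2=\sum_e\dot\theta_e\,\langle Z_e',B\rangle\ . $$
Now $\E\|B\|_F^2=n-1$ and $\E\langle Z_e',B\rangle^2\le2\|Z_e'\|_F^2/n\le8R^2/n$. By Cauchy--Schwarz, $K(n-1)\le\sqrt S\cdot\sqrt{8R^2S/n}$.
\end{proof}

Our construction is subject to this bound, as we now verify.

\begin{prop}\label{prop:smooth}
The circuit for $\Rot_{\pi/2}(U\otimes\Id_k)\oplus\Id$ in the proof of Proposition~\ref{prop:batch} extends to a smooth family for $k$ copies at $U_0=\Id$, with total sensitivity $O(ns/\sigma)$.
\end{prop}
\begin{proof}
Use the same partition for rows and for columns. Freeze the numbers $r_\kappa$ and the signs at their values for $U=\Id$. By continuity, for nearby $U$ the matrices $P_\ell$ stay invertible and $|\hat f|<1$, so the circuit remains correct. The only gates depending on $U$ are the rotations with $\cos\theta=\hat f(\xi)$, and each of them occurs $O(1)$ times. Since $|\hat f|\le1/2$ at $U_0$, Parseval's identity bounds the sum of $\dot\theta^2$ over those belonging to $A_\ell$ by $O(N\mu\|\dot A_\ell\|_F^2)$.

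At $U_0=\Id$ the derivative of every $Y_\ell^TY_\ell$ vanishes. For an off-diagonal block this is because $Y_\ell=0$, and for a diagonal block because $B$ is skew-symmetric. By (\ref{eq:recursion}) we have $P_\ell=P_{\ell-1}-(P_{\ell-1}^{-1})^TY_\ell^TY_\ell$, so $\dot P_\ell=0$ for all $\ell$. Hence $\|\dot A_\ell\|_F^2\le2\|\dot Y_\ell\|_F^2$. Summed over all $\ell$ and all groups of columns, this is at most $2\beta^2\|B\|_F^2$. The total sensitivity is therefore $O(\beta^2\mu Nn)=O(ns/\sigma)$.
\end{proof}

Thus, for $R=1$ and a large polynomial number of copies, the least achievable value of $S/K$ in Theorem~\ref{thm:lower} lies between $\Omega(n^{3/2})$ and $O(n^{5/3+\eps})$.

\subsection{Future Work}
Three questions remain open.
\begin{enumerate}
\item What is the right exponent for smooth families? Better packings alone cannot improve on $5/3$. Indeed, (\ref{eq:packing}) implies that $(c,i,j)\mapsto x(1,c,i)+y(1,1,j)$ is injective, so $N\ge\sigma^2k/\mu$. Together with $N\ge\sigma k$, this makes the bound of Proposition~\ref{prop:batch} for $\lambda=1$ at least of order $nk\,(n/\sigma+\sigma^2)\ge kn^{5/3}$.
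\item Can circuits that depend on $U$ in a highly sensitive way reach $n^{1+o(1)}$ rotations per vector? If so, no additive potential can prove a polynomially superlinear lower bound in the orthogonal model.
\item What is the exponent of square matrix multiplication by rotations? We have not tried to optimize the value $2.95$. Is the optimum strictly larger than the exponent of unrestricted matrix multiplication?
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:amplify}}\label{app:amplify}
\begin{proof}
Let $T:\R^u\to\R^v$, and let $W$ be a circuit attaining $w(\beta T)$, acting on a space $\mathcal X$. We work on $\R^u\oplus\R^v\oplus\mathcal X$. Let $\iota:\R^u\to\mathcal X$ be the inclusion of the input coordinates of $W$. Let $\tilde W$ be $W$ followed by the swap of its output coordinates with the register $\R^v$. Then
$$ \tilde W\iota x=\beta Tx\oplus\gamma\,\Gamma x\ ,\qquad\gamma=\sqrt{1-\beta^2}\ , $$
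for a linear map $\Gamma:\R^u\to\mathcal X$. Since $\tilde W\iota$ and $T$ are isometries, so is $\Gamma$. Identify the subspace
$$ \mathcal Y=\R^u\oplus\range T\oplus\range\Gamma $$
with $\R^3\otimes\R^u$ through $T$ and $\Gamma$, and let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Each of the following maps takes $O(w(\beta T))$ gates, fixes $\mathcal Y^\perp$ pointwise, and acts on $\mathcal Y$ as a $3\times3$ matrix tensored with the identity.
\begin{itemize}
\item The sign change $Z$ of the register $\R^u$. It is the reflection with normal $e_1$.
\item The map $\tilde W\Rot_\tau(\iota)\tilde W^T$, for any $\tau$. It is the rotation by $\tau$ in the plane of $e_1$ and $g=\beta e_2+\gamma e_3$.
\item The conjugate of the previous map by the sign change of the register $\R^v$. It is the rotation by $\tau$ in the plane of $e_1$ and $g'=-\beta e_2+\gamma e_3$.
\end{itemize}
Let $h=\cos(\phi/2)\,e_1+\sin(\phi/2)\,e_2$. The unit normal to the plane of $e_1$ and $g'$ is $\nu=\gamma e_2+\beta e_3$, and
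$$ \langle\cos\tau\,e_1+\sin\tau\,g,\ \nu\rangle=2\beta\gamma\sin\tau\ ,\qquad\langle h,\nu\rangle=\gamma\sin(\phi/2)\ . $$
Since $|\sin(\phi/2)|\le2\beta$, we can choose $\tau$ to make these numbers equal. Two unit vectors with the same component along $\nu$ are related by a rotation in the plane orthogonal to $\nu$. Hence there is a product $Q$, of one map of the second kind and one of the third, with $Qe_1=h$.

Now $QZQ^T$ is the reflection with normal $h$. The product $QZQ^TZ$ is therefore the rotation by $\phi$ in the plane of $e_1$ and $e_2$. It fixes $e_3$ and $\mathcal Y^\perp$, so it equals $\Rot_\phi(T)\oplus\Id_{\mathcal X}$. It uses $W$ or $W^T$ eight times.
\end{proof}

\end{document}
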